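# Knuth–Bendix constraint solving modulo AC is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that ordering constraints for the AC-compatible Knuth–Bendix orders of Steinbach, of Korovin and Voronkov, and of Yamada, Winkler, Hirokawa and Middeldorp are decidable, and in fact NP-complete. Adding a single sort predicate makes the problem NEXPTIME-hard. To prove this we show that prequadratic Diophantine constraints are NEXPTIME-complete, which refutes a conjecture of Givan, McAllester, Witty and Kozen.

## 1. Introduction

An ordering constraint asks for ground terms satisfying given equations and comparisons. Constraint solvers allow a theorem prover to discard inferences that have no correctly ordered ground instance. The best previous results are as follows.

- Without associative-commutative (AC) symbols, Korovin and Voronkov [8] proved that constraint solving for the Knuth–Bendix order is NP-complete.
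- Modulo AC, Comon, Nieuwenhuis and Rubio [2] proved decidability for an interpretation-based path order. Their result does not cover Knuth–Bendix orders.
- AC-compatible Knuth–Bendix orders were defined by Steinbach [14], by Korovin and Voronkov [7], and by Yamada, Winkler, Hirokawa and Middeldorp [15]. The last paper studies the complexity of comparing given terms and of finding weights and a precedence that orient given rules. It does not consider constraints, where the terms are the unknowns.

To our knowledge, even decidability of constraint solving was open for these three orders.

Let $F$ be a finite signature with at least one constant and one AC symbol, equipped with a total precedence and an admissible weight function $w$. A *constraint* is a Boolean combination of formulas

$$s=t,\qquad s\succ t,\qquad \textstyle\sum_i c_i\,w(t_i)\ge c_0 .$$

Equality is modulo AC, variables range over ground $F$-terms, and the integers $c_i$ are written in binary. The order may be fixed or part of the input. In the latter case, arities and symbol weights are written in unary.

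**Theorem 1.** *For each of the ground orders of [7, 14, 15], every satisfiable constraint has a solution represented by a directed acyclic graph (DAG) of polynomial size. Satisfiability is NP-complete, and is NP-hard for each fixed $F$.*

The theorem allows several AC symbols and a unary symbol of weight zero. It implies that the relation "$s\sigma\succ t\sigma$ for all ground $\sigma$", set aside in [15, footnote 1], is in coNP. Quantifier alternation cannot be added in general, since the $\exists^*\forall^*$ theory of equality modulo AC is undecidable [10].

Our second result gives another boundary. A *prequadratic system* consists of linear constraints and inequalities $x\le yz$ over $\mathbb N$. Givan, McAllester, Witty and Kozen [6] placed their solvability in NEXPTIME and conjectured that it is in NP. Raya, Hamza and Kunčak [12] proved membership in NP for inequalities $x\le y^k$ and left the conjecture open.

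**Theorem 2.**

*(a) Solvability of prequadratic systems is NEXPTIME-complete, and hence not in NP.*

*(b) For a fixed signature of four symbols, constraints for the orders of [7] and [15] become NEXPTIME-hard when we add the predicate "$x$ is a sum of copies of the constant $d$".*

Theorem 2 uses a recent hardness theorem of Barros, Cadilhac and Pérez [1]. Theorem 1 does not.

**Method.** The central construction of [15], building on [7, 13], compares flattened terms in three stages: arguments with large root symbols, then the number of arguments, then the remaining arguments. To decide orientability, [15] guesses which comparisons are decisive and solves a linear system for the weights.

We apply this idea to unknown terms. The obstacle is that the weight of a flattened term is bilinear in the weights and multiplicities of its arguments. Lemma 6 uses the three stages to ensure that one factor of every such product has polynomially many bits.

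## 2. Preliminaries

From now on, terms are ground and taken modulo AC, unless they are part of a constraint. Symbol weights are natural numbers, and the weight of a term is the sum over its symbols. Admissibility means that constants have positive weight and that a unary symbol of weight zero is greatest in the precedence. We call that symbol $h$ if it exists.

A *block* is the set of all terms with a given weight and root. Blocks are ordered by weight and then by root.

Let $f$ be an AC symbol. An *$f$-atom* is a term whose root is not $f$. It is *big* if its root is greater than $f$, and *small* otherwise. Every term $t$ is the $f$-sum of a unique nonempty multiset $\nabla_f t$ of atoms. The *mass* of an atom $a$ is $\mu(a)=w(a)+w(f)$, so $\nabla_f t$ has total mass $w(t)+w(f)$.

Terms in different blocks are ordered as their blocks are. Within a block with a non-AC root, arguments are compared lexicographically. Within a block with AC root $f$, we apply the following *tests* to $\nabla_f s$ and $\nabla_f t$.

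| Stage | Order of [15] | Order of [7] |
|---|---|---|
| 1 | multiplicity of each big atom | number of elements in each big block |
| 2 | length (number of elements) | length |
| 3 | multiplicity of each small atom | multiplicity of each atom |

Within a stage, greater atoms or blocks come first. The first test with unequal values is the *deciding test*, and the larger value wins.

These are the definitions in [15, §§4–5], with the multiset extensions written out. Both orders are total, well-founded and closed under contexts. Steinbach's order is the special case of the first in which AC symbols are minimal in the precedence [15, §5].

Let $n$ be the input size. *Polynomial* means bounded by a polynomial in $n$, independently of any solution under consideration. An integer is *short* if it has polynomially many bits. We use the following standard consequence of the bounds on integer solutions [5, 11] and the integer Carathéodory theorem [4].

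**Fact 3.** *Consider a system of linear equations and weak inequalities over $\mathbb N$, of polynomial size in binary. There are a short $H$ and a polynomial $D$, depending only on the size, such that every solution has the form*

$$x^0+\sum_{k=1}^{D}\beta_kx^k\qquad(\beta_k\in\mathbb N).$$

*Here $x^0$ is a solution, the other $x^k$ solve the homogeneous system, and all these vectors have entries at most $H$. For a homogeneous system, $x^0$ can be omitted.*

Fix an AC symbol $+$ and a constant $c$. Write $kt$ for the sum of $k$ copies of $t$. Repeated doubling represents it with $O(\log k)$ additional DAG nodes. Put $\pi=w(+)+w(c)$.

If $F=\{+,c\}$, the terms $kc$ are ordered by $k$, and Fact 3 gives polynomial-size solutions directly. In proving the size bound we therefore assume that $F$ has another symbol.

The next lemma plays the role of the "at least $N$ terms" formulas of [8]. A *family* is either the set of terms with a given root, or the set of $r$-tuples of terms for some $r\le n$. The weight of a tuple is the sum of the weights of its entries. Write $q'\approx_K q$ if $q'=q$, or if $q,q'\ge K$ and $q'\equiv q\pmod\pi$.

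**Lemma 4.** *There is a nondecreasing bound $K(j)$, polynomial in $n$ and $j$, with the following property. If a family has $j\ge1$ distinct members of weight $q$, and $q'\approx_{K(j)}q$, then it has $j$ distinct members of weight $q'$ with DAG size polynomial in $n$, $j$ and $\log(q'+1)$.*

*Proof.* We take $K(j)$ larger than all symbol weights, so constants and empty tuples are trivial cases. All other members have a first argument, where the arguments of a tuple are its entries.

Suppose $q<K(j)$, so that $q'=q$. A member of weight $q$ has at most $2q$ occurrences of symbols other than $h$. If $h$ does not exist, keep the given members. Otherwise take one member, delete every $h$ from its arguments, and apply $h^i$ to its first argument for $0\le i<j$.

Suppose $q\ge K(j)$. The symbols of any term can be rearranged as $C_1[\cdots C_m[c_0]\cdots]$, where $c_0$ is a constant and each $C_i$ is one symbol applied to a hole and constants. If $m\ge\pi$, some nonempty run of consecutive $C_i$ has total weight divisible by $\pi$ and can be deleted. Applying this repeatedly to the arguments of a member gives a member of polynomial size and polynomial weight $q_0\equiv q\pmod\pi$.

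Choose a $+$-atom $d=e(c,\dots,c)$ with $e\notin\{+,c\}$, and put $\pi'=w(+)+w(d)$. For a large enough polynomial $K(j)$ we have $q'=q_0+m'\pi$ with $m'\ge j\pi'$. For $0\le i<j$, add $m'-i\pi'$ copies of $c$ and $i\pi$ copies of $d$ to the first argument, using $+$. The results have weight $q'$. They are distinct, because a total order closed under contexts makes every context injective. ∎

## 3. Naming the decisive terms

Fix a solution of the constraint. Let $X$ be the set of values of all terms and subterms occurring in the constraint, so $|X|\le n$. The weights of members of $X$ are called *critical*.

We construct a set $Y$ of *named* terms and a subset $P$ of *protected* terms. Initially $P=Y=X$. Process the critical weights $q$ in decreasing order, as follows.

1. For each block $B$ of weight $q$ with $B\not\subseteq P$, name $\min(B\setminus P)$.
2. For each named term $h^k(u)$ of weight $q$, where $u$ does not have root $h$, name $u$.
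3. For each named term $g(t_1,\dots,t_r)$ of weight $q$, with $g$ neither AC nor $h$, name its first argument outside $X$, if there is one. Its *prefix* consists of the arguments up to and including that one, or of all arguments if there is none. The remaining arguments form its *tail*.
4. In each block of weight $q$ with an AC root, list the named terms in decreasing order. Two consecutive terms $s\succ t$ form a *pair*. Let $\theta_{st}$ be their deciding test. Unless it is the length test, name and protect one atom that it counts, called the *pivot* of the pair.

Steps 3 and 4 name only terms of weight less than $q$. In particular, the protected terms of weight $q$ are already final in step 1.

The set $Y$ has polynomial size. Suppose that $p$ named terms have weight at most $q$ when round $q$ begins. Step 1 adds at most $|F|$ terms. Step 2 adds at most one for each term with root $h$. Steps 3 and 4 add at most one for each named term of weight $q$ whose root is not $h$. Thus at most $p+|F|$ named terms have weight less than $q$ when the round ends. There are at most $n$ rounds, so $p\le n+n|F|$ throughout, and each round names $O(p+|F|)$ terms.

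Call a term *generic* if its weight is not the weight of any named term.

## 4. Simplifying multiplicities

Fix an AC symbol $f$. Let $R$ be the set of named terms with critical weight and root $f$.

A *table* $M$ assigns to each $t\in R$ a finite multiset $M_t$ of $f$-atoms, called its *row*. The *column* of an atom $a$ is $(M_t(a))_{t\in R}$. For $y\in X\setminus R$ put $M_y=\{y\}$. A table is *good* if the following hold.

- **(G1)** $M_x=M_y\uplus M_z$ whenever $x,y,z\in X$ and $x=f(y,z)$.
- **(G2)** Every row has length at least two.
- **(G3)** For every pair $(s,t)$ in $R$, the rows $M_s$ and $M_t$ tie on all tests before $\theta_{st}$, and $M_s$ wins on $\theta_{st}$.
- **(G4)** Each row $M_t$ has mass $w(t)+w(f)$.
- **(G5)** Every atom of critical weight occurring in $M$ is named.

The table $M_t=\nabla_f t$ satisfies (G1)–(G4). For tables over a given polynomial-size set of atoms, (G1)–(G3) form a linear system of polynomial size.

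Let $E\subseteq\mathbb N^R$ consist of the vectors satisfying $v_x=v_y+v_z$ for all triples in (G1), where coordinates outside $R$ are zero. Under (G1), the column of every atom outside $X$ belongs to $E$. We use two operations on tables.

**Merging.** In every block $B\not\subseteq P$, replace all occurrences of atoms in $B\setminus P$ by $b=\min(B\setminus P)$. This preserves (G1), lengths, masses, block counts and the multiplicities of protected atoms. The atom test of $b$ is not a deciding test. If it precedes $\theta_{st}$, so do the tests of all atoms in $B\setminus P$, and the sum of their columns still gives a tie. Hence merging preserves (G1)–(G4). By step 1, it establishes (G5).

**Changing a generic column.** For a generic atom $a$, let $C(a)$ consist of the $v\in E$ such that $v_s=v_t$ whenever an atom or block test counting $a$ precedes $\theta_{st}$. No deciding test other than length counts $a$. Therefore:

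> (∗) Adding $v\in C(a)$ to the column of $a$, or subtracting it when possible, preserves (G1), (G5), and all conditions of (G3) except those on lengths.

Since pivots are named, $C(a)$ depends only on the root of $a$ and the position of $w(a)$ among the weights of named terms.

**Lemma 5.** *There is a good table with polynomially many distinct atoms.*

*Proof.* Merge the original table. Each generic block now has at most one nonzero column, so the column of each generic atom $a$ lies in $C(a)$. By Fact 3, it is a sum of nonzero vectors of $C(a)$ with entries at most a short $H$. Regard these summands, with repetition, as tokens placed on $a$.

Call an atom *far* if its weight is at least $K(1)+\pi$ and differs by more than $\pi$ from every named weight. Suppose that $m$ tokens lie on far atoms and that

$$2^m>(mH+1)^{|R|}.$$

As in [4], two different sets of these tokens have the same vector sum. Remove their intersection. Move each token of one set to an atom with the same root and weight larger by $\pi$. Move each token of the other set to an atom with the same root and weight smaller by $\pi$.

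The required atoms exist by Lemma 4. They are generic and have the same sets $C(a)$ as the atoms they replace. All row lengths and masses are unchanged, so the table remains good by (∗).

We may interchange the roles of the two sets. By strict convexity, one of the two choices increases the sum, over all tokens, of the squared weight of the atom carrying the token. This integer is bounded, because the number of tokens is fixed and (G4) bounds the weights. The process therefore stops, and then only polynomially many tokens lie on far atoms.

The atoms that are not far lie in polynomially many blocks. Merging once more proves the lemma. ∎

**Lemma 6.** *There are a polynomial bound $Q$ and a good table with polynomially many distinct atoms in which every atom of weight greater than $Q$ has short multiplicities.*

*Proof.* Start with the table $M$ of Lemma 5. If all $f$-atoms are constants, there is nothing to prove. Otherwise let $e$ be the least nonconstant symbol other than $f$.

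The atoms $e(kc,c,\dots,c)$, for $k\ge1$, have weights in an arithmetic progression with difference $\pi$. At most $N=|Y|$ of them are not generic. Discarding a polynomial initial segment gives atoms $b_0,b_1,\dots$ such that

- $w(b_k)=w(b_0)+k\pi$;
- $w(b_0)$ is polynomial and exceeds the weight of every constant;
- $b_0,\dots,b_N$ are generic.

Call $k$ *free* if $b_k$ is generic. Every natural number $k$ is a sum of two free numbers. This is clear for $k\le N$, and otherwise one of $k,k-1,\dots,k-N$ is free. Put

$$Q=2\,(w(b_0)+\pi).$$

A *stage-$i$ pair* is a pair whose deciding test belongs to stage $i$. The *height* $\ell$ of a stage-3 pair is the weight of its pivot. Under (G3), its two rows have equal length and agree on all atoms of weight greater than $\ell$. Call such a pair *low* if $\ell\le Q$.

Let $\Sigma$ be the linear system, for tables over the atoms of $M$, consisting of (G1)–(G3) and the equations

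$$\sum_{w(a)\le Q}\mu(a)\,\bigl(M_s(a)-M_t(a)\bigr)=0\qquad\text{for all low pairs }(s,t).$$

It has polynomial size, and $M$ satisfies it by (G4). Fact 3 gives

$$M=M^0+\sum_{k=1}^D\beta_kM^k,$$

where all entries of $M^0,\dots,M^D$ are at most $H$.

**Case 1: $e>f$.** All small atoms are constants. We replace heavy atoms by more copies of $b_0$.

Let $B$ be a block of atoms of weight greater than $Q$, and let $\mu_B$ be their mass. These atoms are big. Fix $k\ge1$, let $V$ be the restriction of $M^k$ to $B$, and let $v\in E$ be the sum of the columns of $V$.

Suppose a pair $(s,t)$ is decided in stage 2 or 3, or in stage 1 after the test counting $b_0$. Then all stage-1 tests of $B$ precede $\theta_{st}$, so $v_s=v_t$. Hence $v\in C(b_0)$, and changing the length vector by a multiple of $v$ does not affect (G3).

Remove $\mu(b_0)$ copies of $V$ and add $\mu_Bv$ to the column of $b_0$. This preserves masses and does not decrease lengths. Do this $\lfloor\beta_k/\mu(b_0)\rfloor$ times, for every $k$ and $B$. On each such block the result agrees with

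$$M^0+\sum_k(\beta_k\bmod\mu(b_0))\,M^k,$$

which solves $\Sigma$ and has short entries. Each equation of (G1), and each atom or block test, involves only one block. Together with (∗), this shows that the resulting table is good.

**Case 2: $e<f$.** The atoms $b_k$ are small. For free $k$ we therefore have

$$C(b_k)=\{v\in E:\ v_s=v_t\text{ for all stage-3 pairs of height}<w(b_k)\}.\tag{1}$$

We remove the summands with very large $\beta_k$ and restore their mass using a short number of copies of the $b_k$.

*Parameters.* Replace each $M^k$ with $k\ge1$ by $\pi M^k$, moving the remainders of the $\beta_k$ into $M^0$ and enlarging $H$. We may thus assume that these $M^k$ are divisible by $\pi$.

Take $H$ and $D$ large enough that Fact 3 also applies to any system consisting of the equations of $E$ and conditions $v_s\ge v_t$, $v_s=v_t$ or $v_s\le v_t$ for the pairs. Let $A\ge1$ be a polynomial bound on the number of atoms of $M$, and put

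$$J=A(D+1)H(1+w(f)),\qquad \Gamma=4JDH\mu(b_0).$$

For some $T\in\{1,\Gamma,\dots,\Gamma^D\}$, no $\beta_k$ lies in $(T,T\Gamma]$. Put

$$r=2JT,\qquad \Lambda=2rDH .$$

All these numbers are short, and $T\Gamma=\Lambda\mu(b_0)$.

*Removing summands.* Let $I=\{k:\beta_k>T\Gamma\}$ and

$$M^-=M^0+\sum_{k\notin I}\beta_kM^k .$$

This table solves $\Sigma$, and its entries are at most $(D+1)HT$.

Let $m$ be the vector of row masses of $\sum_{k\in I}\beta_kM^k$. Let $v$ be the vector of row lengths of $\sum_{k\in I}M^k$. Both vectors lie in $E$ and are divisible by $\pi$. They have the same support, and $m\ge T\Gamma v$. The homogeneous form of (G3) gives $v_s\ge v_t$ for stage-2 pairs and $v_s=v_t$ for stage-3 pairs.

Consider a stage-3 pair of height $\ell$. Since $M_s$ and $M_t$ have equal mass, $m_t-m_s$ is the mass of $M^-_s$ minus the mass of $M^-_t$. Only atoms of weight at most $\ell$ contribute to this difference. Hence

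$$|m_s-m_t|\le JT\ell,\qquad\text{and}\qquad m_s=m_t\ \text{ if the pair is low}.\tag{2}$$

*Restoring mass.* Add $\Lambda v$ to the column of $b_0$ in $M^-$. By (1), (∗) and the properties of $v$, the result satisfies every condition except possibly (G4). The missing mass is

$$m'=m-\Lambda\mu(b_0)v\ \ge 0.$$

We have $m'/\pi\in E$, and $m'_s-m'_t=m_s-m_t$ for every stage-3 pair. Apply Fact 3 with the corresponding sign conditions to obtain

$$m'/\pi=\sum_i\alpha_iu^i .$$

There are at most $D$ summands, with $\alpha_i\ge1$ and $u^i\in E$ having entries at most $H$. For each stage-3 pair, $u^i_s-u^i_t$ is zero or has the sign of $m_s-m_t$.

Suppose $u^i_s\ne u^i_t$ for a stage-3 pair of height $\ell$. The summands cannot cancel, so (2) gives $\ell>Q$ and $\pi\alpha_i\le JT\ell$. For $k\le\lceil\alpha_i/r\rceil$ it follows that

$$w(b_k)\le w(b_0)+\pi+\pi\alpha_i/r\le Q/2+\ell/2<\ell .$$

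By (1), therefore, $u^i\in C(b_k)$ for every free $k\le\lceil\alpha_i/r\rceil$.

Split $\alpha_i$ into $r$ parts, each equal to $\lfloor\alpha_i/r\rfloor$ or $\lceil\alpha_i/r\rceil$. Split each part into two free numbers, treating equal parts alike. For each of the resulting $2r$ numbers $k$, move one copy of $u^i$ from the column of $b_0$ to the column of $b_k$.

The column of $b_0$ is large enough for this. Each $u^i$ has support inside that of $v$, so $2r\sum_iu^i\le\Lambda v$.

The moves preserve lengths and add exactly $m'$ to the masses. By (∗), the final table is good. It has at most $4D+1$ new atoms, and all its entries are short. ∎

## 5. Proof of Theorem 1

Choose a table as in Lemma 6 for every AC symbol, with a common bound $Q$. Let $Z$ consist of $Y$ and all atoms occurring in these tables. Then $|Z|$ is polynomial. By (G5), every member of $Z$ with critical weight is named. Write $\approx$ for $\approx_K$, where $K=\max(K(|Z|),Q+1)$.

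### A linear system

Introduce an unknown new weight $\omega(t)$ for each $t\in Z$. For each table $M$, introduce a table $M'$ over the same atoms. Its entries at atoms of weight at most $Q$ are unknowns. Its other entries are the short constants taken from $M$. Impose the following conditions.

- **(L1)** For $s,t\in Z$, we have $\omega(t)\approx w(t)$, and $\omega(s)-\omega(t)$ has the same sign as $w(s)-w(t)$, including sign zero.
- **(L2)** For each term $t$ treated in step 3 of §3, with root $g$ and prefix $t_1,\dots,t_i$,
$$\omega(t)-w(g)-\sum_{j\le i}\omega(t_j)\ \approx\ w(t)-w(g)-\sum_{j\le i}w(t_j).$$
- **(L3)** The table $M'$ for each AC symbol $f$ satisfies (G1)–(G3), and each row satisfies
$$\sum_aM'_t(a)\,(\omega(a)+w(f))=\omega(t)+w(f).$$
- **(L4)** Every weight inequality in the constraint has the same truth value under $\omega$ as in the original solution.

Each condition involving $\approx$ is either an equation with a constant below $K$, or a lower bound $K$ together with a congruence modulo $\pi$. A congruence is a linear equation in one more unknown.

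Condition (L3) is also linear. If $w(a)\le Q$, then (L1) fixes $\omega(a)=w(a)$. Otherwise $M'_t(a)$ is a short constant.

We thus have a linear system of polynomial size. It is solved by $\omega=w$ and $M'=M$. By Fact 3 it has a solution in short integers, which we now fix.

### Rebuilding the terms

We construct a strictly increasing map $\varphi$ from $Z$ to terms, such that $\varphi(t)$ has weight $\omega(t)$ and the same root as $t$. By (L1), any map with these weights and roots preserves equality and order of blocks. It therefore suffices to preserve order within each block. We treat the blocks in increasing order.

*Noncritical weight.* If the block contains $j$ members of $Z$, Lemma 4 supplies $j$ terms with the required root and new weight. Assign them in increasing order.

*Critical weight, with root neither AC nor $h$.* Group the terms by prefix. Prefix entries are named and have smaller weight, so $\varphi$ is already defined on them.

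The members of a group have distinct tails of a common weight. By (L2) and Lemma 4, there are equally many tails of the required new weight. Assign these in lexicographic order, and apply $\varphi$ to the prefix. This preserves order within the group.

A prefix ends at the first argument outside $X$, so no prefix is a proper initial segment of another. Terms in different groups are therefore compared at a position belonging to both prefixes. That comparison is preserved by induction.

*Critical weight, with AC root $f$.* Let $\varphi(t)$ be the $f$-sum containing $M'_t(a)$ copies of $\varphi(a)$ for each $a$. By (L3) and (G2), each atom used has $\omega(a)<\omega(t)$. Hence $w(a)<w(t)$, and $\varphi(a)$ is already defined. The sum has root $f$ and weight $\omega(t)$.

On these atoms, $\varphi$ preserves roots, order, and equality of blocks. The tests on the new flattened terms therefore reproduce, in the same order, the tests on the rows of $M'$, apart from tests with value zero on both sides. By (G3), $\varphi(s)\succ\varphi(t)$ for every pair. Transitivity gives all other comparisons in the block.

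*Critical weight, with root $h$.* Consider terms $h^k(u)$ of a common weight, where $u$ does not have root $h$. Since $h$ is greatest in the precedence, they are ordered lexicographically by $(k,u)$.

As in [8], we compress the exponents. List zero and the exponents occurring among the named terms of this weight in increasing order. Let $\rho(k)$ be the position of $k$ in this list, starting from $\rho(0)=0$, and put

$$\varphi(h^k(u))=h^{\rho(k)}(\varphi(u)).$$

The term $u$ is named and lies in an earlier block, so this is well defined and preserves order.

This completes the construction. Each term requires polynomially many new DAG nodes, so $\varphi(Z)$ has a DAG of polynomial size.

### The result is a solution

Suppose $x=g(x_1,\dots,x_r)$ with $x,x_1,\dots,x_r\in X$. We claim that

$$\varphi(x)=g(\varphi(x_1),\dots,\varphi(x_r)).$$

For an AC symbol this follows from (G1). For $g=h$ it holds because consecutive exponents have consecutive positions in the list. For any other symbol it holds because the prefix of $x$ contains all its arguments.

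Now apply $\varphi$ to the value of each variable. By the claim, every term of the constraint with old value $x$ has new value $\varphi(x)$. Since $\varphi$ is strictly increasing and (L4) holds, every atomic formula keeps its truth value. This proves the size bound.

### Complexity

A solution given by a DAG can be checked in polynomial time. Compute the weights in binary. Represent the flattening at each AC node as a list of earlier nodes with binary multiplicities. Then compare all nodes in topological order, identifying equal ones. Each comparison uses only comparisons already made. Hence satisfiability is in NP.

For hardness we use the standard reduction from positive one-in-three satisfiability. Encode a clause $\{x,y,z\}$ by $x+y+z=4c$. This equation holds exactly when one variable equals $2c$ and the other two equal $c$. ∎

## 6. Proof of Theorem 2

### Prequadratic systems

A *divisibility system* is a conjunction of linear constraints and divisibilities between affine forms in integer unknowns. We use two results about them.

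- A solvable divisibility system of size $n$ has a solution bounded in absolute value by $2^{2^{n^{O(1)}}}$ (Lechner, Ouaknine and Worrell [9]; see also [3]).
- Solvability of divisibility systems is NEXPTIME-hard (Barros, Cadilhac and Pérez [1]).

Replace each divisibility $a\mid b$ by $b=ka$ with a new unknown $k$, and write integers as differences of natural numbers. It follows that the following problem is NEXPTIME-hard. We are given linear constraints and equations $p=ab$ over $\mathbb N$, and must decide solvability, knowing that a solvable instance has a solution below a given doubly exponential bound.

It therefore suffices to express exact multiplication up to such a bound by prequadratic constraints. Repeated squaring with $x\le yz$ gives only upper bounds. We force equality by using Sylvester's expansion of $1$ into unit fractions.

Let $u_1=1$ and $u_{i+1}=u_i(u_i+1)$. Then $u_m\ge2^{2^{m-2}}$ for $m\ge2$. Since $1/u_i=1/(u_i+1)+1/u_{i+1}$, we have

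$$\sum_{i=1}^m\frac1{u_i+1}+\frac1{u_{m+1}}=1 .$$

Consider the following system, in which $i$ ranges from $1$ to $m$:

$$x_1=1,\qquad x_{i+1}\le x_i(x_i+1),\qquad z\ge1,$$

$$z\le(x_i+1)y_i,\qquad z\le x_{m+1}y_{m+1},\qquad y_1+\dots+y_{m+1}\le z .$$

It is prequadratic once the affine factors are named by variables. In any solution we have $x_i\le u_i$ for all $i\le m+1$, and $x_{m+1}\ge1$. Hence

$$1\ \ge\ \sum_{i=1}^{m+1}\frac{y_i}{z}\ \ge\ \sum_{i=1}^m\frac1{x_i+1}+\frac1{x_{m+1}}\ \ge\ 1 .$$

Equality forces $x_i=u_i$ for all $i\le m+1$. Conversely, these values extend to a solution with $z=u_{m+1}=\prod_{i\le m}(u_i+1)$.

We now have variables forced to equal $U=u_m$ and $U'=U(U+1)$. For $0\le a,b\le U$, the equation $p=ab$ holds exactly when there are $p',p''\in\mathbb N$ with

$$p\le ab,\qquad p'\le(U-a)b,\qquad p''\le U(U+1-b),\qquad p+p'+p''=U' .$$

Indeed, the three products sum to $U'$, so all three inequalities must be tight.

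A polynomial value of $m$ makes $U$ exceed the required bound. Replace each equation $p=ab$ by these constraints together with $a,b\le U$. This is a polynomial-time reduction. The upper bound is in [6], and NP differs from NEXPTIME by the nondeterministic time hierarchy theorem. This proves (a).

### One sort predicate

Take an AC symbol $+$, a unary symbol $g$, and constants $d$ and $c$, with

$$+>g>d>c,\qquad w(+)=0,\quad w(g)=w(c)=1,\quad w(d)=2 .$$

All atoms are small, so the two orders coincide. Let $S(q)$ say that $q$ is a sum of copies of $d$. Write $s\lhd t$ for $s\prec t\wedge w(s)=w(t)$.

Represent each natural-number unknown by the weight of a term variable minus one. Linear constraints are then available directly. For affine expressions $k\ge2$ and $\ell\ge3$, consider the following constraints on fresh term variables:

$$w(u)=k-1,\qquad w(g(r))=\ell,\qquad S(q),$$

$$t\lhd g(v)+u,\qquad q+d+g(r')\ \lhd\ t+p\ \lhd\ q+c+g(r).$$

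These imply $w(t)\le k\ell$. The first comparison bounds the length of $t$ by $k$. In the chain, the outer terms have equal length, so all three terms do. The last comparison is therefore decided in stage 3, and every atom of $t$ has weight at most $\ell$.

The value $w(t)=k\ell$ is attained by

$$t=k\,g^{\ell-1}(c),\qquad u=(k-1)c,\qquad v=(k\ell-k)c,$$

$$r=(\ell-1)c,\qquad r'=(\ell-2)c,$$

$$q=(k-1)(\ell-1)\,d,\qquad p=\bigl((k-1)(\ell-2)+1\bigr)c .$$

In each comparison the weights and lengths agree, and the right side has the greater maximal atom. For the first two comparisons this follows from the weights of the atoms. For the last, $g(r)\succ g^{\ell-1}(c)$ holds because $r$ has root $+$.

Taking $k=x+2$ and $\ell=y+3$, we can thus express $z\le xy$ by these constraints together with $z+3x+2y+6\le w(t)$. Part (b) follows from part (a). ∎
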